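# The uphill turtle race for any number of turtles; on nucleation probabilities at all times

Claude

*Autonomous unpublished manuscript*

## Abstract

Nucleation is modelled by $N$ independent walkers diffusing from the bottom of a potential hill to its top. For a smooth hill of any shape and height, the early part of the arrival time density is obtained with an error bound whose constants do not depend on the hill. For high hills with nondegenerate stationary points, intermediate wells included, it is extended to a formula whose relative error vanishes uniformly over all times. This determines the law of the first nucleation time for every $N$. For a single well the law is a shifted exponential for small $N$ and a Gumbel law for large $N$, with an explicit crossover family in between. One expression, asymptotically exact uniformly in $N$, gives the average and joins the $1/N$ law to the $1/\log N$ law.

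## I. Introduction

In some metastable systems the first supercritical nucleus is enough to change the whole sample. The quantity of interest is then the earliest of a large number $N$ of nucleation times. After a quench all clusters are small, and some time must pass before any of them can become critical. The first nucleation time therefore does not simply follow from the stationary rate.

Van Beijeren [1] pictured this as a race between $N$ turtles, which start together at the foot of a hill and make independent random walks with a downhill bias. With few turtles the winning time is inversely proportional to $N$. With very many it decreases only as $1/\log N$, and the shape of the hill drops out.

In a nucleation problem, however, $N$ and the Arrhenius factor are both enormous, and neither can be sent to infinity first. For a barrier of $B$ times $k_BT$ the stationary description fails when $N$ approaches $e^B$. The shape-independent description turns out to be accurate only for $\log N\gg B^2$. A wide range of $N$ lies between these limits.

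In this paper I obtain the law of the winning time over the whole range. Section II reviews earlier work and collects some exact properties. Section III treats the early arrivals on an arbitrary hill, with an error bound. Section IV derives the main result, Eq. (24), which holds at all times on high hills. Section V applies it to $N$ turtles, section VI works out the potentials considered in Ref. [1], and the last section discusses the limitations.

## II. Exact properties of the arrival time

The position of a turtle on $[0,L]$ has a density obeying

$$
\frac{\partial\rho}{\partial t}=\frac{\partial}{\partial x}\Big[D\frac{\partial \rho}{\partial x}+f(x)\rho\Big],\qquad f=D\beta\phi' . \tag{1}
$$

Here $\phi$ is the potential, $\beta=1/k_BT$, and $f$ is taken twice continuously differentiable. The turtle starts at a reflecting wall at $x=0$ and is absorbed at $x=L$. Its arrival time $\tau$ has density $P(t)$ and distribution function $F(t)$. The first arrival time $T_N$ of $N$ turtles satisfies $\mathrm{Prob}(T_N>t)=[1-F(t)]^N$.

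Ref. [1] solves the linear potential and treats other shapes in the Rosenstock approximation. For very short times it finds

$$
P(t)\approx\frac{L}{\sqrt{\pi Dt^3}}\exp\Big[-\frac{L^2}{4Dt}-\frac{\beta\Delta\phi}{2}\Big], \tag{2}
$$

with $\Delta\phi=\phi(L)-\phi(0)$, and hence $\langle T_N\rangle\approx L^2/(4D\log N)$. This law goes back to Weiss, Shuler and Lindenberg [2]. Lawley proved it in great generality, together with Gumbel fluctuations, for $N\to\infty$ in a fixed potential [3]. Madrid and Lawley gave criteria for being in either extreme regime [4].

The closest work is that of MacLaurin and Newby [5], who let $D\to0$ at fixed $D\log N$, in any dimension. They found the exponential order of $\langle T_N\rangle$ for $\log N<B$ and its finite limit for $\log N>B$. Their large deviation method does not give prefactors or fluctuations, and it does not resolve the crossover.

Several parts of the single-turtle problem are known as well. Shneidman obtained the transient flux on the relaxation time scale by matched asymptotic expansions [6]. Gumbel laws for the duration of the crossing itself appear in Refs. [7,8], and the latter also uses a local solution at the barrier top, as I do in section IV. Formal WKB expansions of the Laplace transform are used in Refs. [9,10], and an approximation interpolating between short and long times is proposed in Ref. [11]. What I add is a proof of small *relative* error, uniformly in time, and the resulting theory for all $N$. Relative errors are essential, because $T_N$ probes $F$ where it is of order $1/N$.

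Let $u(x,s)$ solve

$$
Du''-fu'=su,\qquad u(0,s)=1,\quad u'(0,s)=0, \tag{3}
$$

and write $u(s)=u(L,s)$. Then $\langle e^{-s\tau}\rangle=1/u(s)$. The function $u(s)$ is entire of order $1/2$, and $u(0)=1$. Its zeros are simple and lie at $-\lambda_j$, where $0<\lambda_0<\lambda_1<\dots$ are the decay rates of Eq. (1). Hadamard's theorem gives the known representation [12]

$$
u(s)=\prod_{j\ge0}\Big(1+\frac s{\lambda_j}\Big),\qquad \tau\overset{d}{=}\sum_{j\ge0}\frac{X_j}{\lambda_j}, \tag{4}
$$

with $X_j$ independent exponential variables of mean one.

Log-concavity is preserved by convolution and by weak limits. So $P$ is log-concave, and so are $1-F$ and the density $NP(1-F)^{N-1}$ of $T_N$. If log-concave densities converge in distribution to a density, they converge in total variation and with all moments (Ref. [13], Proposition 2). All limit laws for $T_N$ below therefore hold in this stronger sense.

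## III. General potentials

In this section the hill is arbitrary and all constants implied by $O(\cdot)$ are absolute. For $\mathrm{Re}\,s>0$ define, with principal roots,

$$
k=\sqrt{Ds},\quad q=\sqrt{f^2+4Ds},\quad c=\sqrt{\frac{q-f}{2q}},\quad d=\frac{k}{qc},\quad \Omega=\int_0^x\frac{f+q}{2D}\,dx'. \tag{5}
$$

One has $\mathrm{Re}\,q\ge|q|/\sqrt2$, $|q|\ge\max(|f|,2|k|)$, $c^2+d^2=1$ and $|c|,|d|\le1$. Subscripts $0$ and $L$ denote values at the two ends, and $\Omega(s)$ is the value of $\Omega$ at $x=L$.

For $\mathbf u=(u,Du'/k)^T$, Eq. (3) becomes

$$
D\mathbf u'=\begin{pmatrix}0&k\\k&f\end{pmatrix}\mathbf u,\qquad \mathbf u(0)=(1,0)^T. \tag{6}
$$

The eigenvalues of the matrix are $(f\pm q)/2$. Its eigenvectors $\mathbf e_+=(c,d)^T$ and $\mathbf e_-=(d,-c)^T$ satisfy $\mathbf e_\pm'=\mp(kf'/q^2)\,\mathbf e_\mp$. As in the adiabatic treatment of a two-level system, put $\mathbf u=c_0e^{\Omega}[a\,\mathbf e_++(k/q)\,b\,\mathbf e_-]$. Then

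$$
a'=-\frac{k^2f'}{q^3}\,b,\qquad b'=\frac{f'}{q}\,a-\Big(\frac qD-\frac{ff'}{q^2}\Big)b,\qquad a(0)=1,\quad b(0)=c_0^{-2}. \tag{7}
$$

To bound the solution, use the coordinate $\zeta=\int_0^x|q|\,dx'/D$, which runs from $0$ to $Y=\zeta(L)$. Let $\gamma=D|f'|/|q|^2$, and suppose that

$$
\gamma\le\eta,\qquad \int_0^Y\gamma^2\,d\zeta\le\eta,\qquad \eta\le\tfrac1{10}.
$$

Equation (7) gives $d|b|/d\zeta\le\gamma|a|-|b|/2$, and so

$$
|b(\zeta)|\le|c_0|^{-2}e^{-\zeta/2}+\max|a|\int_0^\zeta\gamma(\zeta')e^{-(\zeta-\zeta')/2}d\zeta' .
$$

Insert this in $|da/d\zeta|\le\gamma|k/q|^2|b|$. Since $|d\log q/d\zeta|\le\eta$, we have $|k/q|^2|c_0|^{-2}\le|d_0|^2e^{2\eta\zeta}\le e^{2\eta\zeta}$, so the first term contributes at most $10\eta/3$ to $|a-1|$. By $|k/q|^2\le1/4$ and Young's inequality, the second contributes at most $(\eta/2)\max|a|$. Hence $\max|a|\le3/2$, and

$$
|a-1|\le5\eta,\qquad |b|\le|c_0|^{-2}e^{-\zeta/2}+3\eta. \tag{8}
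$$

The first component of $\mathbf u$ is $c_0c\,e^\Omega(a+d^2b)$. Therefore

$$
u(s)=c_0c_L\,e^{\Omega(s)}(1+\Delta),\qquad |\Delta|\le8\eta+|c_0|^{-2}e^{-Y/2}. \tag{9}
$$

An admissible value of $\eta$, provided it does not exceed $1/10$, is

$$
\eta=\frac{\kappa}{4\,\mathrm{Re}\,s},\qquad \kappa=|f'(0)|+|f'(L)|+\int_0^L|f''|\,dx. \tag{10}
$$

Indeed, replacing $s$ by its real part can only decrease $|q|$. For real $s$ one has $\gamma\le\kappa/4s$ and $\int\gamma^2d\zeta=(4s)^{-1}\int f'(f/q)'dx$. A partial integration bounds the latter by $\kappa/4s$.

I invert the transform through its saddle point. For $0<t<\int_0^Ldx/|f|$ define $s=s(t)>0$ and $E=4Ds$ by

$$
t=\Omega'(s)=\int_0^L\frac{dx}{\sqrt{f^2+E}} . \tag{11}
$$

The upper limit on $t$ is infinite whenever $f$ has a zero. With $q$ and $c$ evaluated at this $s$, and $f_+=\max(f,0)$, put

$$
B=\int_0^L\frac{f_+}{D}dx,\qquad z(t)=\int_0^L\frac{(q-|f|)^2}{4Dq}dx,\qquad \sigma^2=2D\int_0^L\frac{dx}{q^3},\qquad m=s\sigma . \tag{12}
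$$

$B$ is the total ascent in units of $k_BT$, equal to $\beta\Delta\phi$ on a monotonic hill. One checks that $\Omega(s)-st=B+z$ and $\Omega''=-\sigma^2$. Consequently $z'(t)=-s$ and $z''(t)=\sigma^{-2}$. The small parameter will be

$$
\delta(t)=\frac\kappa s+\frac1{m^2}. \tag{13}
$$

Since $d\log m^2/d\log s$ lies between $1/2$ and $2$, $\delta$ increases with $t$.

For small $\delta$, one has $\Delta=O(\delta)$ on the whole line $s'=s(1+\mathrm i\omega)$. To see this, note that on this line $|c_0|^{-2}\le|q_0/k|^2$, and that $|q_0/k|^2$ and $e^{-Y/2}$ are both largest at $\omega=0$. At that point $m^2=\frac18\int E^2q^{-4}d\zeta$. This implies $Y\ge8m^2$, and also $m^2\le\frac18Y(E/q_0^2)^2e^{4\eta Y}$. The last term of Eq. (9) is thus at most

$$
\frac{4q_0^2}{E}e^{-Y/2}\le\frac{\sqrt{2Y}}{m}e^{-3Y/10}=O(m^{-2}).
$$

Now define

$$
P_{sh}(t)=\frac1{c_0c_L}\sqrt{\frac{z''(t)}{2\pi}}\;e^{-B-z(t)} . \tag{14}
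$$

The inversion integral reads

$$
\frac{P(t)}{P_{sh}(t)}=\frac m{\sqrt{2\pi}}\int_{-\infty}^\infty A(\omega)\,e^{-m^2\psi(\omega)}\,[1+O(\delta)]\,d\omega .
$$

Here $A$ is the ratio of the values of $c_0c_L$ at $s$ and at $s'$, and $m^2\psi=\Omega(s')-\Omega(s)-\mathrm i\omega st$.

Both functions are controlled independently of the hill. With $\epsilon=E/q^2\le1$, the function $\psi$ is the average of $4\epsilon^{-2}[\sqrt{1+\mathrm i\epsilon\omega}-1-\mathrm i\epsilon\omega/2]$ over $x$, with weight proportional to $q\epsilon^2$. So for small $\omega$

$$
\psi=\tfrac12\omega^2-\tfrac{\mathrm i}{4}\bar\epsilon\,\omega^3+O(\omega^4),\qquad 0<\bar\epsilon\le1,
$$

and for all $\omega$ its real part exceeds an absolute constant times $\omega^2(1+|\omega|)^{-3/2}$. Further, $s\,\partial_s\log c^2=fd^2/q$ has modulus at most one. This gives $|A|\le1+2|\omega|$ and, by Cauchy's estimates, absolute bounds on the derivatives of $A$ near $\omega=0$.

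Laplace's method therefore applies uniformly. The odd terms integrate to zero and the remainder is $O(m^{-2})$. The integral for $F$ differs only by a factor $1/s'$. This proves the first result.

*There are absolute constants $\delta_0>0$ and $C$ such that, for every hill, every $D$ and every $t$ with $\delta(t)\le\delta_0$,*

$$
\Big|\frac{P(t)}{P_{sh}(t)}-1\Big|\le C\delta(t),\qquad \Big|\frac{s\,F(t)}{P_{sh}(t)}-1\Big|\le C\delta(t). \tag{15}
$$

On a fixed hill $\delta=O(t)$ for $t\to0$, and Eq. (15) proves Eq. (2). For $D\to0$ at fixed $f$ and $t$, one has $\delta=O(D)$. Expanding the exponent for small $t$ gives

$$
B+z=\frac{L^2}{4Dt}+\frac{\beta\Delta\phi}2+\frac{t}{4DL}\int_0^Lf^2dx+\dots
$$

On a high hill Eq. (2) is therefore accurate only for $t\ll L^2/(DB^2)$, which corresponds to $\log N\gg B^2$.

## IV. High hills at all times

From now on $D\to0$ at fixed $f$, which is the low temperature limit at fixed mobility. I assume that all zeros of $f$ are simple, and that $f>0$ just inside both ends. Intermediate wells of any depth are allowed.

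Let $f$ have $n$ zeros $x_i$ in $[0,L]$, and let $r\in\{0,1,2\}$ be the number of sloping ends, that is, ends where $f>0$. The number of wells is $M=(n+r)/2$. I take $n\ge1$ and return to $n=0$ at the end of the section. Define

$$
\theta_i=\begin{cases}1/|f'(x_i)|&\text{in the interior},\\ 1/(2|f'(x_i)|)&\text{at an end},\end{cases}\qquad \theta=\sum_i\theta_i,\qquad p_i=\frac{\theta_i}\theta,
$$

$$
\Lambda=e^{-B}\,\ell_0\ell_L\prod_i(2\pi\theta_i)^{-1/2}. \tag{16}
$$

Here $\ell=f/\sqrt D$ at a sloping end and $\ell=\sqrt2$ at a flat one. For $M=1$, $\Lambda$ is the Kramers rate for these boundary conditions, which I also call $\nu$. Finally, let the delay time $t_*$ be defined by $z(t_*)=1$.

**The exponent at long times.** As $E\to0$, each side of a zero contributes $1/|f'(x_i)|$ to $E\int q^{-3}dx$, as one sees by using $f$ as integration variable. Thus $s\sigma^2\to\theta$. Using $dz/ds=s\sigma^2$, we obtain

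$$
\frac{dt}{d\log s}\to-\theta,\qquad \frac zs\to\theta,\qquad \frac{m^2}s\to\theta,\qquad \frac{z'}z\to-\frac1\theta,\qquad\frac{z''}{z}\to\frac1{\theta^2}. \tag{17}
$$

These ratios depend on $E$ alone, so the limits are uniform in $D$. It follows that $t_*\sim\theta\log(1/D)$. It also follows that $z\to\infty$ implies $\delta\to0$: use Eq. (17) if $E\to0$, and note that $\delta=O(D)$ if $E$ stays away from zero. Finally, for fixed $s>0$, the identity $\Omega=B+z+st$ gives

$$
\Omega(s)=B+st_*+\theta s-\theta s\log(\theta s)+o(1). \tag{18}
$$

**The transform at fixed $s$.** For fixed $s>0$, Eq. (9) must be corrected for the zeros of $f$. Let $\Pi$ be the matrix that propagates $e^{-\Omega}\mathbf u$ across an interval. Its generator is $-(q/D)\mathbf e_-\mathbf e_-^T$, so $\|\Pi\|\le1$. Reversing the profile of $f$ transposes $\Pi$, and changing the sign of $f$ interchanges the two components.

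With $\mathbf e_1,\mathbf e_2$ the standard basis, we need $u(s)e^{-\Omega(s)}=\mathbf e_1^T\Pi\,\mathbf e_1$ for the whole hill. Cut $[0,L]$ at a distance $R\sqrt{D/|f'(x_i)|}$ from each zero, and at a small fixed distance from each sloping end. Let $D\to0$ first and $R\to\infty$ afterwards. There are three kinds of pieces.

(i) On a piece between the end regions and the neighbourhoods of zeros, the frame $\mathbf e_\pm$ turns through a total angle $\int k|f'|q^{-2}dx=O(1/R)+o(1)$, while $\int q\,dx/D\to\infty$. By Duhamel's formula $\Pi$ tends to $\mathbf e_2\mathbf e_2^T$ if $f>0$, and to $\mathbf e_1\mathbf e_1^T$ if $f<0$.

(ii) On the piece at a sloping bottom, Eq. (8) applies with $\eta=O(D)$, $c_0^{-2}=O(1/D)$ and $Y$ of order $1/D$. Hence $\Pi\mathbf e_1=c_0[\mathbf e_2+o(1)]$. By transposition, $\mathbf e_1^T\Pi=c_L[\mathbf e_2^T+o(1)]$ at a sloping top.

(iii) To the right of a zero with $f'>0$, put $\xi=(x-x_i)\sqrt{f'(x_i)/D}$ and $w=s/(2f'(x_i))$. On $0\le\xi\le R$ the coefficients converge uniformly to those of $u_{\xi\xi}-\xi u_\xi=2wu$. The solutions starting from $\mathbf e_1$ and $\mathbf e_2$ are

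$$
{}_1F_1\big(w;\tfrac12;\tfrac12\xi^2\big),\qquad \sqrt{2w}\,\xi\;{}_1F_1\big(w+\tfrac12;\tfrac32;\tfrac12\xi^2\big).
$$

For large $\xi$, use ${}_1F_1(a;b;x)\sim\Gamma(b)e^xx^{a-b}/\Gamma(a)$, $u_\xi\sim\xi u$, and $\Omega=\frac12\xi^2+w+w\log(\xi^2/2w)+o(1)$. This gives $\Pi\to\mathbf e_2\,(g_1,g_2)$, with

$$
g_1=\frac{G(w)}{\sqrt2},\qquad g_2=\frac{\sqrt\pi\,w^we^{-w}}{\Gamma(w+\frac12)},\qquad G(w)=\frac{\sqrt{2\pi}\,w^{w-1/2}e^{-w}}{\Gamma(w)}.
$$

The other one-sided neighbourhoods follow from the two symmetries of $\Pi$. A flat end, where $c=1/\sqrt2$, contributes the factor $g_1=c\,G(\theta_is)$. An interior zero contributes $2g_1g_2$, which equals $G(2w)=G(\theta_is)$ by the duplication formula.

The number of pieces is fixed, and all factors are bounded once $c_0$ and $c_L$ have been taken out. Multiplying them gives

$$
u(s)=c_0c_L\,e^{\Omega(s)}\prod_iG(\theta_is)\,[1+o(1)].
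$$

Now insert Eq. (18) and $c_0c_L\sim s^{r/2}/(\ell_0\ell_L)$. The result is

$$
\Lambda\,u(s)\,e^{-st_*}\to\frac{s^M}{\langle Z^{\theta s}\rangle},\qquad \langle Z^w\rangle=\prod_i\frac{\Gamma(1+p_iw)}{p_i^{\,p_iw}} . \tag{19}
$$

Here $Z=\prod_i(X_i'/p_i)^{p_i}$, with $X_i'$ independent exponential variables of mean one.

**Slow and fast modes.** The rates $\lambda_0,\dots,\lambda_{M-1}$ are exponentially small in $1/D$. This follows from the min-max principle, using $M$ trial functions with disjoint supports, each equal to one near one of the minima of $\phi$. Split Eq. (4) accordingly:

$$
\tau=\sum_{j<M}\frac{X_j}{\lambda_j}+t_*+W .
$$

Let $\Xi(s)=\log\langle e^{-sW}\rangle$ and $\Xi_\infty(s)=\log\langle Z^{\theta s}\rangle$. For fixed $s>0$, Eq. (19) says that

$$
\Xi(s)=\Xi_\infty(s)+\log\frac{\Lambda}{\lambda_0\cdots\lambda_{M-1}}+o(1).
$$

We must extend this to $s=0$. The function $\Xi''(s)=\sum_{j\ge M}(s+\lambda_j)^{-2}$ is decreasing, so $s^2\Xi''(3s)\le\Xi(s)-2\Xi(2s)+\Xi(3s)$. The right side converges to the same combination of $\Xi_\infty$, and $\Xi_\infty''\le\pi^2\theta^2/6$. For small $D$ we therefore have $\Xi''(1/2\theta)\le2\theta^2$.

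This forces $\lambda_M\ge1/(5\theta)$, and then $\Xi''$ is bounded uniformly for $s\ge-1/(10\theta)$. Since differences of $\Xi$ at positive arguments converge, $\Xi'$ is bounded on compact subsets of this range. Now $\Xi(0)=\Xi_\infty(0)=0$, so the constant term above tends to zero. By the continuity theorem for moment generating functions,

$$
\lambda_0\cdots\lambda_{M-1}\sim\Lambda,\qquad W\xrightarrow{d}-\theta\log Z,\qquad \langle e^{|W|/(10\theta)}\rangle=O(1). \tag{20}
$$

The density of the slow part of $\tau$ is

$$
h(t)=\lambda_0\cdots\lambda_{M-1}\,\frac{t^{M-1}}{(M-1)!}\,\chi(t)\qquad(t>0).
$$

Here $\chi(t)$ is the average of $\exp(-t\sum_{j<M}\lambda_jy_j)$ over the simplex $y_j\ge0$, $\sum y_j=1$. For a single well $\chi=e^{-\lambda_0t}$. In general $|\chi'/\chi|\le\lambda_{M-1}$, so $\chi$ differs appreciably from one only at exponentially long times.

We have $P(t)=\langle h(t-t_*-W)\rangle$. In this average $\chi(t-t_*-W)/\chi(t)$ lies between $e^{\pm\lambda_{M-1}(t_*+|W|)}$, and $\lambda_{M-1}t_*\to0$. Define

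$$
\Psi_1(z)=\mathrm{Prob}(Z>z),\qquad\Psi_{j+1}(z)=\int_z^\infty\Psi_j(z')\frac{dz'}{z'}=\frac{\langle[\log (Z/z)]_+^{\,j}\rangle}{j!}. \tag{21}
$$

For any fixed $R$, Eq. (20) then gives, uniformly for $t\ge t_*-R$,

$$
P(t)=\Lambda\,\theta^{M-1}\chi(t)\,\Psi_M\big(e^{-(t-t_*)/\theta}\big)\,[1+o(1)]. \tag{22}
$$

For bounded $t-t_*$ this follows from weak convergence and uniform integrability, the limit being continuous and positive. For $t-t_*\to\infty$, both sides are asymptotic to $\Lambda\chi(t)(t-t_*)^{M-1}/(M-1)!$.

**Joining the two ranges.** Introduce

$$
Q(z)=\frac{\sqrt{2\pi}\;z^{(r-1)/2}\,e^{z}\,\Psi_M(z)}{\prod_i\sqrt{2\pi p_i}} . \tag{23}
$$

The Mellin transform of $\Psi_M$ is $w^{-M}\langle Z^w\rangle$. By Stirling's formula this equals $w^{w-r/2}e^{-w}\prod_i\sqrt{2\pi p_i}\,[1+O(1/|w|)]$ for $\mathrm{Re}\,w>0$. Inverting along $\mathrm{Re}\,w=z$, which passes through the saddle point, gives $Q(z)\to1$ for $z\to\infty$.

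Consider any sequence of pairs $(D,t)$ with $D\to0$. Along a subsequence either $z(t)\to\infty$ or $z(t)$ stays bounded.

In the first case $\delta\to0$ and $Q\to1$. Also $\chi\to1$, because $t<t_*$. So $P\sim P_{sh}Q\chi$ by Eq. (15).

In the second case $E\to0$, and Eq. (17) shows that $t\ge t_*-R$ for some $R$. It also gives $\sqrt{z''/z}\to1/\theta$, and $\sqrt z/c\sim\ell\sqrt\theta$ at a sloping end. Hence $P_{sh}Q\sim\Lambda\theta^{M-1}\Psi_M(z)$. Moreover $\log z=-[1+o(1)](t-t_*)/\theta$. Since $\Psi_M$ is continuous and positive, and behaves as $|\log z|^{M-1}/(M-1)!$ near zero, its argument may be replaced by $e^{-(t-t_*)/\theta}$. So $P\sim P_{sh}Q\chi$ by Eq. (22).

This proves the main result.

*If $f$ has at least one zero, all its zeros are simple, and $f>0$ just inside both ends, then*

$$
\boxed{\;\lim_{D\to0}\ \sup_{0<t<\infty}\left|\frac{P(t)}{P_{sh}(t)\,Q(z(t))\,\chi(t)}-1\right|=0 .\;} \tag{24}
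$$

By integration, the corresponding statement holds for $F$.

If $f>0$ on all of $[0,L]$, put $t_*=\int dx/f$, $\sigma_*^2=2D\int dx/f^3$ and $\nu=f(0)f(L)e^{-B}/D$. At $s=w/\sigma_*$, Eq. (9) and a Taylor expansion of $\Omega$ give $\nu u(s)\sim s\,e^{st_*-w^2/2}$. The argument leading to Eq. (22), with $\sigma_*$ as unit of time, shows that $W/\sigma_*$ becomes a standard Gaussian. Thus, uniformly for $t\ge t_*-R\sigma_*$,

$$
P(t)=\tfrac12\,\nu\,e^{-\lambda_0t}\,\mathrm{erfc}\Big(\frac{t_*-t}{\sqrt2\,\sigma_*}\Big)[1+o(1)]. \tag{25}
$$

If instead $(t_*-t)/\sigma_*\to\infty$, then $t_*-t\le s\sigma_*^2$ gives $s\sigma_*\to\infty$. Hence $\delta\to0$ and Eq. (15) applies. So all times are covered in this case too.

## V. The first of $N$ turtles

Let $t_N$ be the smallest solution of

$$
NP_{sh}(t)=s(t),
$$

and put $s_N=s(t_N)$. Consider any sequence of hills, diffusion constants and numbers $N$ along which $\delta(t_N)\to0$.

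Since $d(1/s)/dt=1/m^2$, both $s$ and $m$ change only by a factor $1+o(1)$ over times of order $1/s_N$. Equation (15) gives $d\log F/dt=s[1+O(\delta)]$. Therefore $NF(t_N+y/s_N)\to e^y$ for every $y$, which forces $N\to\infty$. *Hence*

$$
\mathrm{Prob}\Big(T_N>t_N+\frac y{s_N}\Big)\to e^{-e^y},\qquad
\langle T_N\rangle=t_N-\frac{\gamma_E+o(1)}{s_N},\qquad
\mathrm{Var}\,T_N\sim\frac{\pi^2}{6s_N^2}, \tag{26}
$$

with $\gamma_E$ Euler's constant. For a fixed hill this is the law of Ref. [3]. Here the hill may grow along with $N$.

For the hills of Eq. (24) all cases can now be listed. The control parameter is

$$
\mu=N\Lambda\theta^M .
$$

Let $H(v)=\int_0^vh\,dt$, so that $F(t_*+v)=\langle H(v-W)\rangle$. For $v>0$, $H(v)$ equals $\lambda_0\cdots\lambda_{M-1}v^M/M!$ times a decreasing factor between $e^{-\lambda_{M-1}v}$ and one. By Eq. (20), at fixed $y$,

$$
NF(t_*+\theta y)=\mu\,\Psi_{M+1}(e^{-y})\,[1+o(1)]. \tag{27}
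$$

**Many turtles, $\mu\to\infty$.** Equation (27) shows that $z\to\infty$ at the time where $NF=2$. Up to that time $\delta\to0$ uniformly, so $NP_{sh}/s$ passes through one at an earlier time. *Thus $\delta(t_N)\to0$, and Eq. (26) holds for every sequence with $\mu\to\infty$.*

**Crossover, $\mu\to\mu_0\in(0,\infty)$.** Now $N\to\infty$, and Eq. (27) gives

$$
\mathrm{Prob}(T_N>t_*+\theta y)\to\exp\big[-\mu_0\Psi_{M+1}(e^{-y})\big]. \tag{28}
$$

This law depends on the hill only through $M$ and the curvature ratios $p_i$.

**Few turtles, $\mu\to0$.** Since $H$ increases and $H/v^M$ decreases, $H(v-W)/H(v)$ lies between $(1-|W|/v)_+^M$ and $(1+|W|/v)^M$. So $F(t_*+v)/H(v)=1+O(1/R)$ for $v\ge R$. For any $N$,

$$
|(1-F)^N-(1-H)^N|\le\frac{|F-H|}{\min(F,H)} .
$$

For $v\le R$, both $NF$ and $NH$ tend to zero. Letting $R\to\infty$ we find

$$
\sup_v\big|\mathrm{Prob}(T_N>t_*+v)-[1-H(v)]^N\big|\to0 . \tag{29}
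$$

For one well, $T_N-t_*$ is asymptotically exponential with rate $N\nu$. For several wells, and $\lambda_{M-1}\ll(N\Lambda)^{1/M}$, Eq. (29) reduces to the Weibull law $\exp(-N\Lambda v^M/M!)$.

The three cases can be combined into one formula for the average. Let $t[z]$ be the inverse function of $z(t)$, and let $I_N=\int_0^\infty(1-H)^Ndv$.

If $\mu\to0$, rescale both laws in Eq. (29) by the mean and standard deviation of the second. Standardized log-concave laws are tight and have bounded densities, so the result of Ref. [13] applies along subsequences. The standard deviation of a positive log-concave variable does not exceed its mean. Hence $\langle T_N\rangle=t_*+I_N[1+o(1)]$.

If $\mu$ stays away from zero, $NH(\theta\mu^{-1/M})$ does too, and log-concavity of $1-H$ gives $I_N=O(\mu^{-1/M})$. In the crossover, Eq. (28) then shows that $\langle T_N\rangle$ and $I_N+t[\log(e+\mu)]$ both equal $t_*+O(1)$, while $t_*\to\infty$.

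If $\mu\to\infty$, integrate $d\log F/dt=-z'[1+O(\delta)]$ from $t_N$ to the time where $z=R$. At that time $F$ is of order $\Lambda$ and $\delta=O(1/R)$. Letting $R\to\infty$ gives $z(t_N)\sim\log\mu$. The quantity $|d\log t/d\log z|=z/st$ depends only on $E$, and it is bounded, since it tends to $0$ for $E\to0$ and to $1$ for $E\to\infty$. Therefore $t_N\sim t[\log\mu]$ and $1/s_N=o(t_N)$. Also $I_N=o(t_N)$, because $z\,t[z]$ is bounded below for $z\ge1$.

Every sequence has a subsequence in one of these cases. *Therefore, for $D\to0$ and uniformly in $N\ge1$,*

$$
\langle T_N\rangle=\big(I_N+t[\log(e+\mu)]\big)\,[1+o(1)],\qquad I_N\sim\frac1{N\nu}\ \text{ for a single well}. \tag{30}
$$

## VI. Explicit results

The five potentials studied numerically in Ref. [1] provide examples. All of them have $B=\beta\Delta\phi$.

For the **linear** potential, $\kappa=0$, $q=L/t$ and $z=(L-ft)^2/4Dt$. Equation (14) becomes

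$$
P_{sh}=\frac{q^2\,e^{-B-z}}{(q-f)\sqrt{\pi Dt}} .
$$

This is also what one obtains from the closed form in Ref. [1] by expanding the error function for large $z$.

The **quadratic** and **inverse quadratic** potentials have mirror-image profiles $f$. By the transposition property of $\Pi$, their arrival densities are exactly equal. Here $n=r=1$, so $Z$ is exponential and $Q\equiv1$. One finds

$$
\theta=\frac{L^2}{4DB},\qquad z=\frac{B}{e^{t/\theta}-1},\qquad \nu=\frac1\theta\sqrt{\frac B\pi}\,e^{-B}.
$$

Uniformly in $t>0$,

$$
P(t)\sim\nu\,\frac{1+e^{-t/\theta}}{(1-e^{-t/\theta})^{3/2}}\exp\Big[-\frac{B}{e^{t/\theta}-1}-\lambda_0t\Big],
$$

and uniformly in $N\ge1$,

$$
\langle T_N\rangle\sim\frac1{N\nu}+\theta\log\Big[1+\frac{B}{\log(e+N\nu\theta)}\Big]. \tag{31}
$$

For $\log N\gg B$ this reduces to $L^2/(4D\log N)$. For $N\nu\theta$ of order one it gives $\theta\log B$. The $1/N$ law persists as long as $N\nu\theta\log B\ll1$, far beyond the value $N\approx e^{B/2}$ suggested by Eq. (2). In the crossover law (28), $\Psi_2$ is the exponential integral $E_1$.

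For the **cosine** potential, $n=2$, $r=0$ and $p_1=p_2=\frac12$. Further, $\theta=2L^2/(\pi^2DB)$ and $\nu=2e^{-B}/(\pi\theta)$. Since $Z=2\sqrt{X_1'X_2'}$, the scaling functions are Bessel functions:

$$
\Psi_1=zK_1(z),\qquad \Psi_2=K_0(z),\qquad Q=\sqrt{2z/\pi}\,e^zK_1(z).
$$

Equation (11) is a complete elliptic integral, whose logarithmic asymptotics gives $z\sim2Be^{-t/\theta}$ at long times. For $N$ of order $e^B$ the law of the winning time is therefore

$$
\mathrm{Prob}(T_N>t)=\exp\Big[-\frac2\pi\,Ne^{-B}K_0\big(2Be^{-t/\theta}\big)\Big]+o(1).
$$

The **cubic** potential has a double zero of $f$. Equations (15) and (26) apply to it, but Eq. (24) does not.

## VII. Discussion

The arrival density on a high hill is a product of three factors. The first, $P_{sh}$, describes turtles that climb directly, and it depends on the whole profile. The second, $Q$, accounts for the time lost near the stationary points, and it depends only on their curvature ratios and on the number of sloping ends. The third, $\chi$, describes the depletion of the wells.

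Because the error is relative and uniform in time, the formula can be used at probability $1/N$ for any $N$. In one dimension this replaces the large deviation picture of Ref. [5] by complete limit laws, with their location, width and moments. It also shows that the Gumbel law, known for $N\to\infty$ at fixed barrier, sets in precisely when $\mu\gg1$.

Some limitations remain. The constants in Eq. (15) are absolute, but I have not evaluated them. For Eq. (24) I have proved convergence without a rate. With several wells the argument gives only the product of the slow rates. The individual rates, which enter $\chi$ at exponentially long times, must be taken from the usual metastability theory. Degenerate stationary points need a different local solution.

Finally, Eq. (4) relies on a single reaction coordinate and on a start at the reflecting wall, and the turtles are independent. Extreme arrival times of interacting particles have recently been studied in Ref. [14]. Whether the crossover law (28) survives interactions, or additional shape coordinates of the droplets, is left open.
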